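\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title[A barely log-H\"older density of states]{An Anderson model whose density of states is barely log-H\"older}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $\delta>0$ we construct a nearest neighbor, matrix valued Anderson model on $\Z^2$, with an i.i.d.\ potential taking four integer values, whose density of states gives the interval $[-\ep,\ep]$ a mass between $c\,|\log\ep|^{-1-\delta}$ and $C\,|\log\ep|^{-1}$. Hence the exponent $1$ in the logarithmic bound of Craig--Simon and L\"uck is optimal among i.i.d.\ operators of finite range. The examples of Dyson and of Duarte, Klein and Santos have exponent $2$. The singularity survives changes in the size of the nonzero entries, and it makes the associated Lyapunov exponent fail any prescribed power of the logarithm as a modulus of continuity. A second example, made of Jacobi matrices, has exponent at most $3/2$.
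\end{abstract}

\maketitle

\section{Introduction}

We study how irregular the integrated density of states (IDS) of a random operator can be. Here a random operator is a self-adjoint operator of finite range on a lattice, whose entries are local functions of independent, identically distributed variables.

W.~Craig and B.~Simon~\cite{CS} proved that the IDS of an ergodic Schr\"odinger operator on $\Z^d$ is log-H\"older continuous: an interval of length $\ep$ has mass at most $C|\log\ep|^{-1}$. The reason is a lower bound on a determinant. The same reason gives the same estimate, apart from atoms, for operators with integer entries at integer energies; see W.~L\"uck~\cite{Luck} and I.~Veseli\'c~\cite{Ves}. For recent upper bounds on other graphs see C.~Bordenave~\cite{Bor}. The estimate is optimal for limit periodic potentials~\cite{Craig,GK}.

Randomness tends to improve the regularity. For scalar i.i.d.\ potentials on $\Z$ the IDS is H\"older continuous, by E.~Le Page~\cite{LP}. It need not be so in other models. F.~Dyson~\cite{Dy} found a singularity of order $|\log\ep|^{-2}$ for a chain with random hopping, and M.~Kotowski and B.~Vir\'ag~\cite{KV} proved that it occurs for general i.i.d.\ hopping. P.~Duarte, S.~Klein and M.~Santos~\cite{DKS} produced a singularity at least as strong for a Schr\"odinger operator over a mixing Markov shift. They concluded that the Craig--Simon bound is nearly optimal for random potentials.

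This leaves a gap between the exponents $1$ and $2$. The exponent $2$ comes from the central limit theorem, since a random walk needs time $t^2$ to travel a distance $t$. One might therefore expect independence to rule out anything worse. \L.~Grabowski~\cite{Gr} reached the exponent $1+\delta$ for group ring elements, but his operators describe a Turing machine that rewrites its tape, and the group depends on $\delta$. They are not i.i.d.\ operators on a lattice. We know of no earlier i.i.d.\ lattice model with integer entries whose singularity is stronger than Dyson's.

\medskip

We show that in dimension two, independence does not improve the exponent $1$ at all (Theorem~\ref{main}). The Lyapunov exponent, defined by the Thouless formula, is correspondingly irregular (Theorem~\ref{LE}). No arithmetic tuning is involved, and the result holds equally for continuously distributed entries.

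The idea is the following. A chain of $t$ amplifiers with two loose ends has a singular value $e^{-ct}$, as in~\cite{Gr}. To approach the exponent $1$, a fraction $t^{-\delta}$ of all sites must lie on finite chains longer than $t$. Local rules cannot simply cut a line that rarely. Instead we grow the chains along a forest of coalescing random walks. When two chains meet we join them in series with probability $1-\theta$, and in parallel with probability $\theta$. A parallel junction discards the \emph{shorter} chain, although the local rule does not know which one that is. So a chain is at risk only when it could have doubled its length, and it reaches length $t$ with probability at least $t^{-O(\theta)}$.

The forest is the river network of A.~Scheidegger~\cite{Sch}, and its contour is the discrete plane filling curve of B.~T\'oth and W.~Werner~\cite{TW}. Random series--parallel graphs were studied by B.~Hambly and J.~Jordan~\cite{HJ}. We count eigenvalues by means of quasi-eigenfunctions, as in~\cite{ST,DKS}.

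Two limitations should be stated. The exponent $1$ is approached, and is not attained by a single one of our operators. Moreover, our hopping matrices are not invertible, so the results say nothing about scalar Schr\"odinger operators on $\Z^d$. Theorem~\ref{jacobi} shows that the exponent $2$ already fails for operators that have unique continuation along paths.

\section{Basic concepts}

\subsection*{The integrated density of states}
Let $H$ be a bounded, self-adjoint, ergodic operator of finite range on $\ell^2(\Z^2;\C^m)$, and let $\Lambda_L=[-L,L]^2\cap\Z^2$. Almost surely, the normalized eigenvalue distributions of the truncations of $H$ to $\Lambda_L$ converge weakly to a deterministic probability measure $dN$ (see~\cite{PF}). Its distribution function $N$ is the IDS. Changing $O(L)$ rows and columns of the truncations does not affect the limit. We set
\[
\Gamma(z)=\int\log|z-E|\,dN(E).
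\]
For Schr\"odinger operators on $\Z$ this is the Lyapunov exponent, by the Thouless formula, and we keep the name.

\subsection*{Chiral operators}
Our operators have the form
\begin{equation}\label{chiral}
H=\begin{bmatrix}0&K^*\\K&0\end{bmatrix}.
\end{equation}
The eigenvalues of a truncation of $H$ are the numbers $\pm s$, where $s$ runs over the singular values of the truncation of $K$. Let $\nu$ be the limiting distribution of these singular values. Then $dN$ is symmetric and
\[
dN([-\ep,\ep])=\nu([0,\ep]).
\]
We use the min-max principle in the following form. If $\norm{A\psi}\le\ep\norm{\psi}$ on a subspace of dimension $k$, then the square matrix $A$ has at least $k$ singular values in $[0,\ep]$.

\subsection*{Modulus of continuity}
Given $\beta>0$, a function $F$ is \emph{$\beta$-log-H\"older} at $E_0$ if
\[
|F(E)-F(E_0)|\le C\,\bigl|\log|E-E_0|\bigr|^{-\beta}
\]
for $E$ near $E_0$. It is \emph{log-H\"older} on $\R$ if this holds with $\beta=1$, uniformly in $E_0$. For $\beta\ge1$ this modulus is called $(1,\beta)$-log-H\"older in~\cite{DKS}.

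\section{Main results}

Each edge $f=\{x,x+e_i\}$ of $\Z^2$ has a lower endpoint $x$ and an upper endpoint $x+e_i$. It carries two \emph{channels}: $f\up$, oriented towards the upper endpoint, and $f\dn$, oriented the other way. Four channels enter each site and four leave it.

Fix $0\le\theta\le\frac12$. Give each site $x$ two labels, all of them independent. The \emph{direction} $j_x$ is uniform in $\{1,2\}$. The \emph{gate} at $x$ is \emph{parallel} with probability $\theta$ and \emph{series} otherwise. Name the four edges at $x$ as follows:
\[
f_i(x)=\{x-e_i,x\}\ \ (i=1,2),\qquad f(x)=\{x,x+e_{j_x}\},\qquad f'(x)=\{x,x+e_{3-j_x}\}.
\]
We call $f(x)$ \emph{open} and $f'(x)$ \emph{closed}. At $x$ we draw the following \emph{arrows}, from entering channels to leaving channels:
\[
\begin{array}{ll}
\text{always:}& (f')\dn\to (f')\up;\\[2pt]
\text{series gate:}& f\dn\to f_1\dn,\quad f_1\up\to f_2\dn,\quad f_2\up\to f\up;\\[2pt]
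\text{parallel gate:}& f\dn\to f_1\dn,\quad f\dn\to f_2\dn,\quad f_1\up\to f\up,\quad f_2\up\to f\up.
\end{array}
\]
On square summable functions of the channels, define
\begin{equation}\label{K}
(K\psi)(b)=d_b\,\psi(b)-\sum_{a\to b}w_{ab}\,\psi(a).
\end{equation}
The weights are independent of each other and of the labels. The $d_b$ have a common law supported in $[1,2]$, and the $w_{ab}$ have a common law supported in $[16,32]$. In the \emph{integer model}, $d_b=1$ and $w_{ab}=16$. In the \emph{uniform model}, both laws are uniform on these intervals.

In the domain of $K$, assign each channel to the site that it enters. In the range, assign it to the site that it leaves. Then $K$ acts on $\ell^2(\Z^2;\C^4)$. The first term in~\eqref{K} is a nearest neighbor hopping and the second acts on site. So in the integer model, the operator~\eqref{chiral} is
\[
H=H_0+V\quad\text{on }\ell^2(\Z^2;\C^8),
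\]
where $H_0$ is a fixed nearest neighbor operator and the $V(x)$ are i.i.d.\ matrices taking four values. The entries of $H_0$ and the four values are integers and do not depend on $\theta$.

\begin{theorem}\label{main}
There are absolute constants $c,\ep_0>0$ such that, for $0<\theta\le\frac12$, any laws of the weights as above, and $0<\ep\le\ep_0$,
\[
\frac{c\,\theta}{|\log\ep|^{1+6\theta}}\ \le\ dN([-\ep,\ep])\ \le\ \frac{5}{|\log\ep|}.
\]
In particular, $N$ is continuous at $0$, but is not $\beta$-log-H\"older at $0$ for any $\beta>1+6\theta$. In the uniform model, $N$ is locally Lipschitz on $\R\setminus\{0\}$ and log-H\"older on $\R$.
\end{theorem}

Taking $\theta=1/\log|\log\ep|$ shows that the upper bound, as an estimate uniform in the probabilities, is sharp up to a factor $\log|\log\ep|$. Independent copies on parallel planes give the same results on $\Z^d$ for all $d\ge2$.

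\begin{theorem}\label{LE}
In the setting of Theorem~\ref{main}, $\Gamma(0)$ is finite, and there is $c_\theta>0$ such that for all small $r$,
\[
\sup_{-r\le E\le r}\bigl(\Gamma(E)-\Gamma(0)\bigr)\ \ge\ \frac{c_\theta}{|\log r|^{6\theta}}.
\]
Hence $\Gamma$ is not $\beta$-log-H\"older at $0$ for any $\beta>6\theta$.
\end{theorem}

Theorem~\ref{main} also gives Grabowski's exponents over one fixed metabelian group.

\begin{corollary}\label{group}
For every $\delta>0$ there is a self-adjoint matrix over the integral group ring of $(\Z/2)\wr\Z^2$ whose spectral measure gives $(0,\ep)$ a mass at least $c_\delta|\log\ep|^{-1-\delta}$, for all small $\ep$.
\end{corollary}

The last result uses only series gates, so its potential takes two values.

\begin{theorem}\label{jacobi}
Let $\theta=0$ and $d_b=1$. Let $w_{ab}=2$ if $b$ is an upward channel and $w_{ab}=\frac12$ if $b$ is a downward channel. After reordering the basis, $H$ is a direct sum of Jacobi matrices on $\Z$ whose off-diagonal entries have modulus at least $\frac12$. Its IDS is log-H\"older on $\R$, and for small $\ep$,
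\[
dN([-\ep,\ep])\ge c\,|\log\ep|^{-3/2}.
\]
\end{theorem}

\section{Probabilistic lemmas}

Call $\tau(x)=x_1+x_2$ the \emph{time} of a site and $x_1-x_2$ its \emph{position}. The \emph{trajectory} of $x$ starts at $x$ and follows the open edges upwards. Its position performs a simple random walk. Trajectories move independently while they are at different sites and stay together once they meet. By parity, they cannot cross without meeting.

We arrange the edges into a binary forest. A closed edge is a leaf, and the open edge $f(x)$ has the two children $f_1(x)$ and $f_2(x)$. Every edge has exactly one parent. Let $\mathcal T_f$ be the tree formed by $f$ and its descendants, and let $n(f)$ be its number of leaves. Then $n(f)-1$ is the number of sites whose trajectory uses $f$.

\begin{lemma}\label{finite}
Almost surely, all the trees $\mathcal T_f$ are finite.
\end{lemma}

\begin{proof}
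Let $\rho_h$ be the probability that a given site lies on a trajectory started $h$ time units earlier. Let $r_h$ be the probability that the trajectories of two neighboring sites of the same time have not met after $h$ steps. By recurrence, $r_h\to0$.

A row of $k$ consecutive sites of equal time can only be reached from $k+h$ consecutive sites $h$ time units earlier. The number of distinct endpoints of their trajectories is one plus the number of neighboring pairs that have not met. Thus $k\rho_h\le1+(k+h)r_h$. Letting $k\to\infty$ gives $\rho_h\le r_h$, so $\rho_h\to0$.
\end{proof}

Call a site $x$ an \emph{$h$-junction} if, for $i=1,2$, we have $n(f_i(x))\ge h^{3/2}$ and the edge $f_i(x)$ is used by a trajectory started at time $\tau(x)-h$. This property depends only on the directions.

\begin{lemma}\label{junction}
There is an absolute constant $c_1>0$ such that, for all large integers $h$, a given site is an $h$-junction with probability at least $c_1h^{-3/2}$.
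\end{lemma}

\begin{proof}
Let $\varphi_1,\dots,\varphi_4$ be the piecewise linear functions on $[0,3]$ whose values at $0,1,2,3$ are
\[
(-6,-6,0,0),\qquad(-2,-2,-2,2),\qquad(2,2,2,-2),\qquad(6,6,0,0).
\]
Let $S_1,\dots,S_4$ be independent simple random walks, with $S_i$ started at an even integer closest to $\varphi_i(0)\sqrt h$. The trajectories $\pi_1,\dots,\pi_4$ from these points at time $0$ can be realized as follows. Put $\pi_2=S_2$. Let $\pi_1$ and $\pi_3$ follow $S_1$ and $S_3$ until they meet $\pi_2$, and let $\pi_4$ follow $S_4$ until it meets $\pi_3$. After a meeting, each follows the trajectory that it has met.

By Donsker's theorem and the full support of Wiener measure, the event
\[
\bigl|S_i(\tau)/\sqrt h-\varphi_i(\tau/h)\bigr|<\tfrac12\qquad(0\le\tau\le3h,\ 1\le i\le4)
\]
has probability at least an absolute constant $c_0>0$, for large $h$. On this event:
\begin{enumerate}
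\item $\pi_2-\pi_1$ and $\pi_4-\pi_3$ exceed $3\sqrt h$ up to time $h$;
\item $\pi_1=\pi_2$ and $\pi_3=\pi_4$ at time $2h$;
\item $\pi_2$ and $\pi_3$ first meet at a site $x$ with time in $(2h,3h]$ and position in $[-3\sqrt h,3\sqrt h]$.
\end{enumerate}
The trajectories $\pi_2$ and $\pi_3$ enter $x$ through different edges. By (1), at least $h^{3/2}$ sites with time in $[0,h)$ lie between $\pi_1$ and $\pi_2$. By (2), their trajectories have all joined $\pi_2$ by time $2h$, so they enter $x$ with $\pi_2$. The same holds for $\pi_3$ and $\pi_4$. Hence $x$ is an $h$-junction.

The window in (3) contains at most $4h^{3/2}$ sites. Translation invariance gives the lemma with $c_1=c_0/4$.
\end{proof}

Now we bring in the gates. Define the \emph{length} of an edge by $X(f)=1$ if $f$ is closed, and
\[
X(f(x))=\begin{cases}X(f_1(x))+X(f_2(x))&\text{if the gate at $x$ is series,}\\
\max\{X(f_1(x)),X(f_2(x))\}&\text{if it is parallel.}\end{cases}
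\]
Clearly $X(f)\le n(f)$, and the length of an edge is at least that of any descendant. The next lemma is the key point: the length is nearly the number of leaves, whatever the shape of the tree. Put
\[
\alpha=\log_2(2-\theta).
\]
By concavity of the logarithm, $\alpha\ge1-\theta$.

\begin{lemma}\label{length}
Condition on the directions. Then $\EE X(f)\ge n(f)^\alpha$ for every edge $f$. Moreover, if $n(f)\ge n\ge2$, then
\[
\Pp\bigl[X(f)\ge\tfrac12n^\alpha\bigr]\ge\tfrac14\,n^{\alpha-1}.
\]
\end{lemma}

\begin{proof}
We argue by induction, the case of a leaf being clear. Suppose that the children of $f$ have $n_1\ge n_2$ leaves and lengths $X_1,X_2$. The gate that combines them is independent of $X_1$ and $X_2$. Since $\max\{X_1,X_2\}\ge X_1$,
\[
\EE X(f)\ge\EE X_1+(1-\theta)\,\EE X_2\ge n_1^\alpha+(1-\theta)\,n_2^\alpha .
\]
By concavity of $s\mapsto s^\alpha$ and the choice of $\alpha$,
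\[
(n_1+n_2)^\alpha-n_1^\alpha\le(2n_2)^\alpha-n_2^\alpha=(1-\theta)\,n_2^\alpha .
\]
This proves the first claim.

For the second, choose $g\in\mathcal T_f$ with $n(g)\ge n$ whose children both have fewer than $n$ leaves. Then $X(g)\le n(g)<2n$, so
\[
n^\alpha\le\EE X(g)\le\tfrac12n^\alpha+2n\,\Pp\bigl[X(g)\ge\tfrac12n^\alpha\bigr].
\]
Since $X(f)\ge X(g)$, the claim follows.
\end{proof}

Call $x$ \emph{$t$-resonant} if its gate is parallel and $X(f_i(x))\ge t$ for $i=1,2$. Let $p(t)$ be the probability of this event.

\begin{proposition}\label{density}
There are absolute constants $c_2,t_0>0$ such that $p(t)\ge c_2\,\theta\,t^{-1-6\theta}$ for all $t\ge t_0$.
\end{proposition}

\begin{proof}
Let $n=\lceil(2t)^{1/\alpha}\rceil$ and $h=\lceil n^{2/3}\rceil$. By Lemma~\ref{junction}, with probability at least $c_1/(3n)$ both trees $\mathcal T_{f_i(x)}$ have at least $n$ leaves. Given the directions, the two lengths and the gate at $x$ depend on disjoint sets of gates. Lemma~\ref{length} therefore gives
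\[
p(t)\ge\theta\cdot\frac{c_1}{3n}\cdot\frac{n^{2\alpha-2}}{16}\ge c_2\,\theta\,t^{-(3-2\alpha)/\alpha},
\]
where $c_2$ is absolute because $\frac12\le\alpha\le1$. Finally,
\[
\frac{3-2\alpha}{\alpha}\le\frac3{1-\theta}-2\le1+6\theta .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}

For an edge $f$, let $\mathcal N_f$ be the directed graph formed by the channels $g\up,g\dn$ with $g\in\mathcal T_f$ and the arrows between them. If $f$ is closed, it is the single arrow $f\dn\to f\up$. If $f=f(x)$, it consists of $\mathcal N_{f_1(x)}$ and $\mathcal N_{f_2(x)}$, connected in series or in parallel between $f\dn$ and $f\up$. Induction on the finite tree $\mathcal T_f$ gives the following facts.
\begin{itemize}
\item[(N1)] Every arrow into $\mathcal N_f$ from outside ends at $f\dn$. Every arrow out of $\mathcal N_f$ starts at $f\up$.
\item[(N2)] $\mathcal N_f$ has no directed cycle, and each of its channels lies on a directed path from $f\dn$ to $f\up$.
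\item[(N3)] Some directed path from $f\dn$ to $f\up$ has at least $X(f)$ arrows.
\item[(N4)] If $g$ is $k$ generations below $f$, some directed path from $g\up$ to $f\up$ has at least $k$ arrows.
\end{itemize}
Finitely many edges in one component of the forest have a common ancestor. Hence any directed cycle would lie in some $\mathcal N_f$, and by (N2) there is none.

Let $K_L$ be the principal submatrix of~\eqref{K} indexed by the $4|\Lambda_L|$ channels that enter a site of $\Lambda_L$. It differs from the truncation of $K$ in $O(L)$ rows, so its singular value distribution converges to $\nu$.

\subsection*{The upper bound}
This is the usual determinant argument. As there are no directed cycles, $K_L$ is triangular in a suitable order, and $\det K_L=\prod d_b\ge1$. At most two arrows start or end at any channel, so $\norm{K_L}\le66$. Therefore, for every $s_0>0$, the function $\log\max\{s,s_0\}$ has nonnegative average over the singular values $s$ of $K_L$. Letting $L\to\infty$ and then $s_0\to0$, we obtain
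\begin{equation}\label{det}
0\le\int\log s\,d\nu(s)=\Gamma(0)\le\log66 .
\end{equation}
It follows that $\nu([0,\ep])\,|\log\ep|\le\log66<5$ for $\ep<1$.

\subsection*{Quasi-eigenfunctions}
For an edge $f$, let $u_f$ be the function supported on $\mathcal N_f$ such that
\[
d_b\,u_f(b)=\sum_{a\to b}w_{ab}\,u_f(a)\quad\text{for }b\in\mathcal N_f\setminus\{f\dn\},\qquad u_f(f\up)=1 .
\]
By (N2), it is obtained by starting with a positive value at $f\dn$, following the arrows, and normalizing. It is positive on $\mathcal N_f$. Since $w_{ab}/d_b\ge8$, it grows by a factor at least $8$ along each arrow of $\mathcal N_f$. So (N3) and (N4) give
\begin{equation}\label{decay}
u_f(f\dn)\le8^{-X(f)},\qquad u_f(g\up)\le8^{-k}\quad\text{if $g$ is $k$ generations below $f$.}
\end{equation}

Let $x$ be $t$-resonant. Write $w_i$ for the weight of the arrow $f_i(x)\up\to f(x)\up$, and set
\[
\psi_x=u_{f_1(x)}-\frac{w_1}{w_2}\,u_{f_2(x)} .
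\]
Note that $w_1/w_2\le2$. The supports of these functions may be nested, but the next proposition shows that they still count separately.

\begin{proposition}\label{quasi}
Let $R$ be a finite set of $t$-resonant sites and let $\psi=\sum_{x\in R}c_x\psi_x$. Then
\[
\norm{K\psi}\le5\cdot8^{-t}\,\norm{c}\qquad\text{and}\qquad\norm{\psi}\ge\tfrac12\norm{c},
\]
where $\norm{c}$ is the $\ell^2$ norm of the coefficients.
\end{proposition}

\begin{proof}
The gate at $x$ is parallel. By (N1), the only arrows that leave the support of $\psi_x$ are $f_i(x)\up\to f(x)\up$ for $i=1,2$. Their contributions to $K\psi_x$ cancel by the choice of the coefficient $w_1/w_2$. Hence $K\psi_x$ is supported on the two channels $f_1(x)\dn$ and $f_2(x)\dn$. By~\eqref{decay}, its values there have modulus at most $2\cdot8^{-t}$ and $4\cdot8^{-t}$. These pairs of channels are disjoint for different $x$, which proves the first inequality.

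For the second, consider the matrix
\[
B(y,x)=\psi_x\bigl(f_1(y)\up\bigr),\qquad x,y\in R .
\]
Its diagonal entries equal $1$, and $\norm{\psi}\ge\norm{Bc}$. Let $y\ne x$. The edge $f_1(y)$ differs from both $f_1(x)$ and $f_2(x)$. So $B(y,x)=0$ unless $f_1(y)$ lies $k\ge1$ generations below one of them, and then $|B(y,x)|\le2\cdot8^{-k}$ by~\eqref{decay}.

Given $y$ and $k$, there is at most one such $x$. Given $x$ and $k$, there are at most $2^k$ such $y$, because only one child of each open edge is of the form $f_1(y)$. The absolute row sums and column sums of $B-I$ are thus at most
\[
\sum_{k\ge1}2\cdot8^{-k}=\frac27\qquad\text{and}\qquad\sum_{k\ge1}2\cdot4^{-k}=\frac23 .
\]
By Schur's test, $\norm{B-I}\le\sqrt{4/21}<\frac12$.
\end{proof}

\subsection*{The lower bound}
Fix $t$ and an integer $\ell$. Let $R$ be the set of $t$-resonant sites $x\in\Lambda_{L-\ell}$ such that all edges of $\mathcal T_{f_1(x)}$ and $\mathcal T_{f_2(x)}$ lie in $x+\Lambda_\ell$. The functions $\psi_x$, $x\in R$, are supported in the index set of $K_L$. By Proposition~\ref{quasi} and the min-max principle, $K_L$ has at least $|R|$ singular values in $[0,10\cdot8^{-t}]$.

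By the ergodic theorem, $|R|/|\Lambda_L|$ converges as $L\to\infty$. By Lemma~\ref{finite}, the limit increases to $p(t)$ as $\ell\to\infty$. Since the interval is closed, weak convergence gives
\[
\nu\bigl([0,10\cdot8^{-t}]\bigr)\ge\tfrac14\,p(t).
\]
Choose $t$ so that $10\cdot8^{-t}=\ep$. For small $\ep$ we have $t_0\le t\le|\log\ep|$, and Proposition~\ref{density} gives the lower bound in Theorem~\ref{main}.

\subsection*{The uniform model}
We use a scaling argument, in the spirit of the Wegner estimate for random hopping in~\cite{KN}. Let $1\le\lambda\le2$. Multiplying a weight by $\lambda$ changes its law by at most $2(\lambda-1)$ in total variation. Each row of $K_L$ has at most three nonzero entries. So $K_L$ can be coupled with a copy of $\lambda K_L$ in such a way that the expected proportion of differing rows is at most $6(\lambda-1)$.

Changing one row changes the number of singular values below any threshold by at most one. In the limit we obtain
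\[
\nu\bigl((s,\lambda s]\bigr)\le6(\lambda-1)\qquad\text{for all }s>0 .
\]
Hence $\nu$ has a density bounded by $6/s$ on $(0,\infty)$, and $N$ is locally Lipschitz away from $0$.

Finally, consider an interval $[s,s+\ep]$ with $s\ge0$ and $\ep$ small. If $s\ge\sqrt\ep$, its $\nu$-mass is at most $6\sqrt\ep$. Otherwise it lies in $[0,2\sqrt\ep]$, and its mass is $O(|\log\ep|^{-1})$ by the upper bound. So $N$ is log-H\"older on $\R$. This completes the proof of Theorem~\ref{main}.\qed

\begin{proof}[Proof of Corollary~\ref{group}]
Take the integer model with $\theta=2^{-k}$, where $k\ge1$ and $6\theta\le\delta$. The labels at a site can be read from a uniform element of $F=(\Z/2)^{k+1}$. The indicator of any subset of $F$, multiplied by $|F|$, is an integer combination of characters. By Pontryagin duality, $|F|\,H$ corresponds to a self-adjoint matrix over $\Z[F\wr\Z^2]$ whose normalized spectral measure is the density of states of $|F|\,H$ (see~\cite[Section~2]{Gr}).

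The group $F\wr\Z^2$ is isomorphic to the subgroup of $(\Z/2)\wr\Z^2$ generated by the lamps and by $(k+1)\Z\times\Z$. Passing to a larger group does not change spectral measures. Since $dN$ is symmetric and has no atom at $0$, Theorem~\ref{main} gives the claim.
\end{proof}

\section{Proof of Theorem~\ref{LE}}

By~\eqref{det}, $\Gamma(0)$ is finite and nonnegative. Put $\eta=r^2$. From the symmetry of $dN$ and Theorem~\ref{main},
\begin{equation}\label{imag}
\Gamma(i\eta)-\Gamma(0)=\frac12\int\log\Bigl(1+\frac{\eta^2}{s^2}\Bigr)d\nu(s)\ge\nu([0,\eta^2])\,|\log\eta|\ge\frac{c_\theta'}{|\log r|^{6\theta}}
\end{equation}
for some $c'_\theta>0$ and all small $r$.

Let $P_\eta$ be the Cauchy distribution with density $\eta/\bigl(\pi(E^2+\eta^2)\bigr)$. For real $s$ we have $\log|i\eta-s|=\int\log|E-s|\,dP_\eta(E)$. On the support of $dN$ the integrand is at most $\log(|E|+66)$, so Fubini's theorem applies and
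\[
\Gamma(i\eta)-\Gamma(0)=\int\bigl(\Gamma(E)-\Gamma(0)\bigr)\,dP_\eta(E).
\]
Since $\Gamma(E)-\Gamma(0)\le\log(|E|+66)$, the region $|E|>r$ contributes at most $C\eta/r=Cr$. For small $r$ this is less than half of the right side of~\eqref{imag}. The region $|E|\le r$ must supply the rest, which proves Theorem~\ref{LE}.\qed

\section{Jacobi matrices}

In this section we prove Theorem~\ref{jacobi}. With only series gates, exactly one arrow starts and one arrow ends at each channel. There are no directed cycles, so the channels form disjoint doubly infinite directed paths. On each path $K$ is bidiagonal. Hence $H$ is a direct sum of Jacobi matrices with zero diagonal, whose off-diagonal entries have modulus $\frac12$, $1$ or $2$.

\subsection*{The upper bound}
A truncation of $H$ to $\Lambda_L$ is a direct sum of $O(L)$ finite Jacobi matrices, since each piece of a path ends at the boundary. Let $J$ be one of them, of size $n$, and let $|E|\le4$. Deleting the first row and the last column of $J-E$ leaves a triangular matrix whose determinant has modulus at least $2^{1-n}$. So the product of the $n-1$ largest singular values of $J-E$ is at least $2^{1-n}$, while each of them is at most $7$. Consequently, $J$ has at most $1+n\log14/|\log\ep|$ eigenvalues in $[E-\ep,E+\ep]$. Summing over the pieces and letting $L\to\infty$ shows that $N$ is log-H\"older.

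\subsection*{The lower bound}
For a channel $b$, let $\tau(b)$ be the time of the site that it enters. If $a\to b$, then $\tau(b)=\tau(a)+1$ when $b$ is upward, and $\tau(b)=\tau(a)-1$ when $b$ is downward. Hence $2^{\tau}$ is a formal solution of $K\psi=0$.

Let $x$ be an $h$-junction, with $h\ge2$. One directed path runs through all of $\mathcal N_{f_1(x)}$ and then through all of $\mathcal N_{f_2(x)}$. In each of these networks $\tau$ takes the value $\tau(x)-h$, and $\tau<\tau(x)$ except at the final channel $f_i(x)\up$. Let $I_x$ be the maximal segment of the path that contains $f_1(x)\up$ and on which $\tau>\tau(x)-h$. It is finite, and on it $\tau$ attains its maximum $\tau(x)$ only at $f_1(x)\up$.

The segments $I_x$ are pairwise disjoint. Indeed, suppose that $I_x$ meets $I_y$ and $\tau(y)\le\tau(x)$. Then $\tau>\tau(y)-h$ on $I_x\cup I_y$, so $I_x\subset I_y$ by maximality. The uniqueness of the maximum on $I_y$ forces $x=y$.

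Set $\phi_x=2^{\tau-\tau(x)}\,\mathbf 1_{I_x}$. These functions are orthogonal and have norm at least $1$. The function $K\phi_x$ is supported on the first channel of $I_x$ and on the channel that follows $I_x$, where its values have modulus $2^{1-h}$ and $2^{-h}$. Each channel lies in at most two of these supports. So $\norm{K\phi}\le2^{3-h}\norm{\phi}$ on the span of the $\phi_x$.

Counting in boxes as in the proof of Theorem~\ref{main}, and using Lemma~\ref{junction}, we obtain
\[
\nu\bigl([0,2^{3-h}]\bigr)\ge\tfrac14\,c_1h^{-3/2}
\]
for all large $h$. This proves Theorem~\ref{jacobi}.\qed

\medskip

We end with a question. Consider a matrix valued Anderson model on $\Z^d$, $d\ge2$, with a bounded i.i.d.\ potential and with \emph{invertible} hopping matrices. Can its IDS have a singularity stronger than $|\log\ep|^{-2}$?

\end{document}
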